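\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\lambda_D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\sF}{\mathscr F}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[NSFP shock profiles of arbitrary amplitude]{Shock profiles of arbitrary amplitude for the Navier--Stokes--Fourier--Poisson system under the Boltzmann relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling waves of the one-dimensional Navier--Stokes--Fourier--Poisson system with Boltzmann electrons are studied without any smallness assumption. Every Lax shock of the quasineutral Euler system has a smooth profile, for all positive values of the viscosity, heat conductivity and Debye length, even if the upstream ions are cold. For positive upstream temperature there are finitely many profiles up to translation, and they obey explicit bounds independent of these three coefficients. The profile is unique in the whole phase space for weak and for strong shocks, uniformly in the Debye length, and for all shocks when the scaled Debye length is small. We also justify the quasineutral limit and show that monotonicity fails above an explicit Debye length. The existence proof combines an entropy identity, the positivity of the total electron and electric stress, and the Conley index.
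\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Navier--Stokes--Fourier--Poisson (NSFP) system for a viscous, heat-conducting ion fluid in a background of Boltzmann electrons. The ion density $\rho$, velocity $u$, temperature $\theta$ and the potential $\phi$ satisfy, for $x\in\R$,
\begin{equation}\label{eq:NSFP}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+\rho\theta)_x-\rho\phi_x=(\mu u_x)_x,\\
\bigl(\rho(\tfrac12u^2+c_v\theta)\bigr)_t+\bigl(\rho u(\tfrac12u^2+c_p\theta)\bigr)_x-\rho u\phi_x=(\mu uu_x+\kappa\theta_x)_x,\\
\la^2\phi_{xx}=\rho-e^{-\phi}.
\end{cases}
\end{equation}
Here $\gamma>1$, $c_v=1/(\gamma-1)$ and $c_p=c_v+1$. The constants $\mu,\kappa,\la>0$ are the viscosity, the heat conductivity and the Debye length.

By a \emph{shock profile} we mean a smooth solution $(\rho,u,\theta,\phi)(\zeta)$, $\zeta=x-st$, with $\rho>0$ and $\theta>0$ on $\R$, such that
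\[
\lim_{\zeta\to\pm\infty}(\rho,u,\theta,\phi,\phi')=(\rho_\pm,u_\pm,\theta_\pm,\phi_\pm,0),\qquad \rho_\pm=e^{-\phi_\pm},\quad\theta_\pm\ge0,
\]
where the two end states are distinct. The mass flux $m=\rho(s-u)$ is constant. It is not zero, since otherwise $u$ and $\theta$ would be constant and the momentum equation would give $\rho_+=\rho_-$. After a reflection we may assume $m>0$. Then $q_\pm:=s-u_\pm>0$, and the right state is the upstream one. The Rankine--Hugoniot conditions of the quasineutral Euler system, whose pressure is $\rho(\theta+1)$, read
\begin{equation}\label{eq:RH}
[\rho q]=0,\qquad[\rho q^2+\rho(\theta+1)]=0,\qquad[\tfrac12q^2+c_p\theta+\log\rho]=0,
\end{equation}
where $[h]=h_+-h_-$. The Lax inequalities for a $3$-shock are
\begin{equation}\label{eq:Lax}
q_+^2>\gamma\theta_++1,\qquad q_-^2<\gamma\theta_-+1.
\end{equation}
We shall use the Mach number, the ratio of the transport coefficients and the scaled Debye length:
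\begin{equation}\label{eq:numbers}
M=\frac{q_+}{\sqrt{\gamma\theta_++1}},\qquad k=\frac\kappa\mu,\qquad\ell=\frac{\la\sqrt{\rho_+}\,q_+}{\mu}.
\end{equation}

For isothermal ions, weak shock profiles were constructed by Duan, Liu and Zhang \cite{DLZ}, and their stability is studied in \cite{DLZ,KKS,Shim}. The work closest to ours is that of Duan and Li \cite{DL} on \eqref{eq:NSFP}. For fixed $\mu,\kappa,\la$ and sufficiently small amplitude, they obtain a monotone profile, show that it is unique among profiles staying near the left state, and prove its orbital stability. Li and Yuan \cite{LY} independently constructed the weak profiles and proved stability under zero-mass perturbations. Bian, Shi and Xie \cite{BSX} then treated their superposition with a contact wave and a rarefaction. These constructions all use a center manifold at a sonic state. The remarks closing \cite[Section 2]{DL} list what is left out: zero temperature, large amplitude, global uniqueness, and uniformity in $\la$.

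Without the electric field, profiles of any strength were found by Gilbarg \cite{Gilbarg} through a phase-plane analysis. The problem is still planar for the KdV--Burgers equation \cite{BS} and for barotropic Korteweg fluids \cite{FLP}, where dispersion can make the profile oscillate. For heat-conducting Korteweg fluids, Han \cite{Han} treats weak shocks. In phase spaces of higher dimension, Conley and Smoller \cite{CS} obtained magnetohydrodynamic profiles by combining a gradient-like structure with index theory; see also \cite[Chapter 24]{Smoller} and Hesaaraki \cite{Hes}. We follow their scheme. Its application to \eqref{eq:NSFP} depends on new a priori bounds.

Our first result removes the smallness assumption from the existence theorems of \cite{DL,LY,BSX}.

\begin{theorem}[Existence for arbitrary amplitude]\label{thm:exist}
Let $\gamma>1$ and $\mu,\kappa,\la>0$. Two distinct quasineutral states with $q_\pm>0$ and $\theta_\pm\ge0$ are joined by a shock profile of speed $s$ if and only if \eqref{eq:RH} and \eqref{eq:Lax} hold. Each right state with $\theta_+\ge0$ and each $M>1$ determine exactly one such left state. Every profile tends to its end states exponentially, together with all its derivatives.

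If $\theta_+>0$, there are only finitely many profiles up to translation. With $\bar\rho=\rho_+q_+^2/\theta_+$, each of them satisfies
\begin{equation}\label{eq:bounds}
\rho_+\le\rho\le\bar\rho,\qquad
\theta_+\le\theta\le\theta_-\Bigl(\frac{\bar\rho}{\rho_-}\Bigr)^{\gamma-1},\qquad
\rho_++\frac{\la^2}{2}(\phi')^2\le e^{-\phi}\le\bar\rho.
\end{equation}
\end{theorem}

The second result gives uniqueness among \emph{all} profiles. Neither monotonicity nor closeness to a given state is assumed.

\begin{theorem}[Global uniqueness]\label{thm:unique}
Let $\Theta\ge1$. There are constants $1<M_0<M_1$ and $\ell_0>0$, depending only on $\gamma$, $k$ and $\Theta$, with the following property. If \eqref{eq:RH}, \eqref{eq:Lax} hold and $\Theta^{-1}\le\theta_+\le\Theta$, then the shock profile is unique up to translation in each of the following cases:
\begin{enumerate}
\item[(i)] $M\le M_0$, with $\ell>0$ arbitrary;
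\item[(ii)] $M\ge M_1$, with $\ell>0$ arbitrary;
\item[(iii)] $\ell\le\ell_0$, with $M>1$ arbitrary.
\end{enumerate}
\end{theorem}

If the left state is fixed and the amplitude tends to zero, as in \cite{DL}, then $M\to1$ and $\theta_+\to\theta_-$. Case (i) thus gives an amplitude threshold for uniqueness that does not depend on $\la$. It also shows that the stable weak profile of \cite{DL} is the only profile with its end states.

Monotonicity, on the other hand, cannot hold uniformly in $\la$. For a given shock set
\begin{equation}\label{eq:lambdastar}
\Xi(\tau)=q_-^2\Bigl(1+\frac{\mu\tau}{m}\Bigr)-\theta_--\frac{\theta_-}{c_v+\kappa\tau/m},\qquad
\lambda_*^2=\max_{\tau>0,\ \Xi(\tau)\ge1}\frac{\rho_-}{\tau^2}\Bigl(1-\frac1{\Xi(\tau)}\Bigr).
\end{equation}
Since $\Xi$ increases to $+\infty$ and $\Xi(0)<1$ by \eqref{eq:Lax}, we have $0<\lambda_*<\infty$.

\begin{theorem}[Dependence on the Debye length]\label{thm:debye}
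Fix $\mu,\kappa>0$ and end states satisfying \eqref{eq:RH}, \eqref{eq:Lax} and $\theta_+>0$.
\begin{enumerate}
\item[(i)] For small $\la$, the profile satisfies $\rho'<0$, $u'<0$, $\theta'<0$ and $\phi'>0$. After a translation,
\[
\|(\rho,u,\theta,\phi)-(\rho^0,u^0,\theta^0,-\log\rho^0)\|_{L^\infty(\R)}\le C\la^2,
\]
where $(\rho^0,u^0,\theta^0)$ is the monotone profile of \eqref{eq:NSFP} with $\la=0$.
\item[(ii)] If $\la>\lambda_*$, every profile satisfies $\sup\rho>\rho_-$, so its density is not monotone. If moreover $q_-^2\ge\gamma\theta_-$, then $\rho-\rho_-$ changes sign infinitely often as $\zeta\to-\infty$.
\end{enumerate}
\end{theorem}

We now describe the difficulties and how they are handled. The profile equations form a four-dimensional system in which both end states are saddles. By Theorem~\ref{thm:debye}, the connection cannot in general be found in a region where the unknowns are monotone. There is an increasing entropy $S$, but its level sets are not compact. Compactness comes from the sum $e^{-\phi}-\frac12\la^2(\phi')^2$ of the electron pressure and the electric stress. This quantity is stationary only where the field vanishes, so along a bounded orbit it is at least the minimum of the ion density. Similarly, $S$ equals the thermodynamic entropy wherever the temperature is stationary. At the minimum of the density, these two facts turn the momentum balance into a convex inequality in one variable, which yields \eqref{eq:bounds}. We can then raise the energy flux until the two equilibria merge and disappear, and apply the Conley index.

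For uniqueness the three regimes need different arguments. For weak shocks we prove a resolvent bound on a vertical line that is uniform in $\ell\in(0,\infty)$. For strong shocks we exclude density spikes, after which the field is a small perturbation of gas dynamics. For small $\ell$ we show that the difference of any two profiles solves a planar cooperative system.

Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}, and Section~\ref{sec:unique} proves Theorems~\ref{thm:unique} and~\ref{thm:debye}. Appendix~\ref{app:conley} states the properties of the Conley index that we use. Appendix~\ref{app:ode} contains the required facts on ordinary differential equations.

\section{Existence of shock profiles of arbitrary amplitude}\label{sec:exist}

We first derive the profile system and determine its equilibria, its entropy and its linearization. The a priori bounds are proved in Section~\ref{sec:apriori}. They are used in Section~\ref{sec:hetero} to construct the connection and in Section~\ref{sec:finite} to prove finiteness.

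\subsection{Traveling-wave ODE and Rankine--Hugoniot conditions}
Set
\begin{equation}\label{eq:scaling}
z=-\frac{m\zeta}{\mu},\qquad v=\frac{\rho_+}{\rho}=\frac{s-u}{q_+},\qquad T=\frac{\theta}{q_+^2},\qquad\psi=\phi_+-\phi,\qquad\beta=\frac1{q_+^2}.
\end{equation}
From now on primes on the unknowns denote $z$-derivatives. Note that the state $+$ lies at $z=-\infty$. The last three equations of \eqref{eq:NSFP} become
\[
v''=\Bigl(v+\frac Tv\Bigr)'+\frac{\beta\psi'}{v},\qquad
(vv'+kT')'=\Bigl(\frac{v^2}{2}+c_pT+\beta\psi\Bigr)',\qquad
\ell^2\psi''=e^\psi-\frac1v.
\]
As in \cite{DL}, the Poisson equation makes the electric force a derivative:
\begin{equation}\label{eq:Pi}
w:=\ell\psi',\qquad\Pi:=e^\psi-\frac{w^2}{2},\qquad\Pi'=\frac{\psi'}{v}.
\end{equation}
We integrate the first two equations once. Then $v'$ and $T'$ have limits at $\pm\infty$, and these vanish because $v$ and $T$ converge. Hence $Y=(v,T,\psi,w)$ solves
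\begin{equation}\label{eq:ODE}
BY'=\sF(Y):=\bigl(f,\ g,\ w,\ e^\psi-v^{-1}\bigr),\qquad B=\operatorname{diag}(1,k,\ell,\ell),
\end{equation}
where
\begin{equation}\label{eq:fg}
f=v+\frac Tv+\beta\Pi-J,\qquad
g=c_vT-\frac{v^2}{2}+v(J-\beta\Pi)+\beta\psi-E,
\end{equation}
and
\begin{equation}\label{eq:JE}
T_+=\beta\theta_+,\qquad J=1+T_++\beta,\qquad E=\tfrac12+c_pT_+.
\end{equation}
We note that
\begin{equation}\label{eq:enthalpy}
g+vf=\tfrac12v^2+c_pT+\beta\psi-E.
\end{equation}
The field $\sF$ is analytic on $\{v>0\}$. The steps above are reversible, so shock profiles are exactly the heteroclinic orbits of \eqref{eq:ODE} that issue from $(1,T_+,0,0)$ and lie in
\[
\Omega=\{Y\in\R^4:\ v>0,\ T>0\}.
\]
The conditions \eqref{eq:RH} say that the left state is also an equilibrium. We call an equilibrium \emph{supersonic}, \emph{sonic} or \emph{subsonic} if $v^2-\gamma T-\beta$ is positive, zero or negative. Then \eqref{eq:Lax} says that the right state is supersonic and the left state subsonic.

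In the rest of this section $J$ and $\beta$ are fixed and $E$ is a parameter. By \eqref{eq:enthalpy}, the equilibria are the points $(v,\cT(v),-\log v,0)$ with $H(v)=E$, where
\[
\cT(v)=v(J-v)-\beta,\qquad H(v)=c_p\cT(v)+\tfrac12v^2-\beta\log v.
\]
Write $\{\cT\ge0\}=[v_a,v_b]$, so that $v_av_b=\beta$ and $v_a\le1\le v_b$. If $v_a=v_b$, there is only one admissible state and it is sonic. We therefore assume $v_a<v_b$.

\begin{lemma}\label{lem:equil}
There is $v_s\in(v_a,v_b)$ such that $H'>0$ on $[v_a,v_s)$ and $H'<0$ on $(v_s,v_b]$. Put $E_b=H(v_b)$ and $E_s=H(v_s)$. For $E_b\le E<E_s$ there are exactly two equilibria with $T\ge0$: a supersonic one $Y_+(E)$ and a subsonic one $Y_-(E)$. They satisfy $v_-<v_s<v_+$ and $T_->T_+$, and $T_+=0$ if and only if $E=E_b$. If $T_+>0$, then
\begin{equation}\label{eq:Sjump}
S_+<S_-,\qquad\text{where }S_\pm:=c_v\log T_\pm+\log v_\pm.
\end{equation}
For $E=E_s$ the two equilibria merge into a sonic one, and for $E>E_s$ there is none. For $E<E_b$ there is at most one, and it is subsonic.
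\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{eq:Hprime}
vH'=c_v(\gamma\cT+\beta-v^2),\qquad H'=\cT\,\frac{\mathrm d}{\mathrm dv}\bigl(c_v\log\cT+\log v\bigr).
\end{equation}
The quadratic polynomial $vH'$ is positive at $v_a<\sqrt\beta$ and negative at $v_b>\sqrt\beta$. It therefore has exactly one zero $v_s$ between them.

Suppose that $v_1<v_2$ and $\cT(v_1)=\cT(v_2)\ge0$. Then $v_1v_2=\beta+\cT(v_1)\ge\beta$. With $t=\log(v_2/v_1)$ we get
\[
H(v_2)-H(v_1)=v_1v_2\sinh t-\beta t>0.
\]
In particular $H(v_a)<H(v_b)$, which gives the number of equilibria. Their type follows from \eqref{eq:Hprime}. The same inequality shows that $T_-(E)\ne T_+(E)$ on $[E_b,E_s)$. Since $T_->0=T_+$ at $E_b$, continuity gives $T_->T_+$ throughout. Finally, the second identity in \eqref{eq:Hprime} yields
\[
S_--S_+=\int_E^{E_s}\Bigl(\frac1{T_+(h)}-\frac1{T_-(h)}\Bigr)\dd h>0.\qedhere
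\]
\end{proof}

\subsection{The entropy identity}
On $\Omega$ define
\[
S=c_v\log T+\log v-\frac gT.
\]

\begin{lemma}\label{lem:entropy}
Along solutions of \eqref{eq:ODE},
\begin{equation}\label{eq:fgprime}
f'=\Bigl(1-\frac T{v^2}\Bigr)v'+\frac{T'+\beta\psi'}{v},\qquad g'=c_vT'+\Bigl(\frac Tv-v'\Bigr)v'.
\end{equation}
In $\Omega$ we have
\begin{equation}\label{eq:Sprime}
S'=\frac{f^2}{T}+\frac{g^2}{kT^2},
\end{equation}
and $S$ is strictly increasing along every nonconstant solution.
\end{lemma}

\begin{proof}
The identities \eqref{eq:fgprime} follow from \eqref{eq:Pi} and $J-\beta\Pi-v=T/v-f$. Substituting the second one into the derivative of $S$ gives \eqref{eq:Sprime}. If $S$ is constant on an interval, then $f=g=0$ there, so $v$ and $T$ are constant. By \eqref{eq:fg}, $\Pi$ is constant too. Then \eqref{eq:Pi} gives $\psi'=w=0$, and the solution is an equilibrium.
\end{proof}

For $E>E_b$, let $\cK(E)$ be the union of all complete orbits whose closure is a compact subset of $\Omega$. The limit sets of such an orbit consist of equilibria, by Lemma~\ref{lem:entropy}. Hence $\cK(E)$ is empty for $E>E_s$. For $E\le E_s$ it consists of $Y_\pm(E)$ and of the orbits from $Y_+(E)$ to $Y_-(E)$, and
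\begin{equation}\label{eq:Srange}
S_+\le S\le S_-\quad\text{on }\cK(E).
\end{equation}

\subsection{Spectral analysis at the end states}
At an equilibrium $(v,T,-\log v,0)$, the eigenvalue problem for \eqref{eq:ODE} is
\begin{equation}\label{eq:eigen}
\begin{aligned}
\Lambda\hat v&=\Bigl(1-\frac T{v^2}\Bigr)\hat v+\frac{\hat T+\beta\hat\psi}{v},&\qquad
k\Lambda\hat T&=c_v\hat T+\frac Tv\hat v,\\
\ell\Lambda\hat\psi&=\hat w,&
\ell\Lambda\hat w&=\frac{\hat\psi}{v}+\frac{\hat v}{v^2}.
\end{aligned}
\end{equation}
If $\Lambda\ne c_v/k$, eliminating $\hat T$ shows that every eigenvector satisfies
\begin{equation}\label{eq:d}
\hat v\ne0,\qquad d(\Lambda)\hat v=-\frac\beta v\hat\psi,\qquad
d(\Lambda):=1-\Lambda-\frac T{v^2}\Bigl(1+\frac1{c_v-k\Lambda}\Bigr).
\end{equation}
The determinant of \eqref{eq:eigen} is
\begin{equation}\label{eq:P}
P(\Lambda)=\Bigl(\ell^2\Lambda^2-\frac1v\Bigr)P_0(\Lambda)+\frac{\beta}{v^3}(c_v-k\Lambda),\qquad P_0(\Lambda):=(c_v-k\Lambda)d(\Lambda).
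\end{equation}
The quadratic polynomial $P_0$ has leading coefficient $k$ and $P_0(c_v/k)=-T/v^2$. For $T>0$ its roots therefore satisfy $r_1<c_v/k<r_2$.

\begin{lemma}\label{lem:spectrum}
Every nonsonic equilibrium with $T\ge0$ is hyperbolic. If it is supersonic and $T>0$, its eigenvalues are real and satisfy
\begin{equation}\label{eq:order}
\Lambda_0<0<\Lambda_1<r_1<\Lambda_2<r_2<\Lambda_3.
\end{equation}
If it is subsonic and $T>0$, its stable and unstable subspaces both have dimension two.
\end{lemma}

\begin{proof}
We have $P(0)=c_v(\gamma T+\beta-v^2)/v^3\ne0$. If $P(i\tau)=0$ with $\tau\in\R$, then $d(i\tau)$ is real by \eqref{eq:P}. But
\[
\operatorname{Im}d(i\tau)=-\tau\Bigl(1+\frac{kT}{v^2(c_v^2+k^2\tau^2)}\Bigr)
\]
vanishes only for $\tau=0$. This proves hyperbolicity.

In the supersonic case $P_0(0)=c_v(1-\gamma T/v^2)>0$, so $r_1>0$. The signs $P(0)<0$, $P(r_1)>0$, $P(r_2)<0$ and $P(\pm\infty)=+\infty$ give \eqref{eq:order}.

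The first paragraph also shows that $P$ has no imaginary root on the connected parameter set $\{v>0,\ T>0,\ \beta\ge0,\ v^2<\gamma T+\beta\}$. In the subsonic case we may thus count the roots at $\beta=0$. There they are $\pm1/(\ell\sqrt v)$ and $r_1<0<r_2$.
\end{proof}

\subsection{A priori bounds}\label{sec:apriori}
The next lemma is the main step. Its bounds involve neither $k$ nor $\ell$.

\begin{lemma}\label{lem:apriori}
Let $E_b<E\le E_s$, let $Y$ be a solution in $\cK(E)$, and set $\underline v=\inf v$. Then
\begin{gather}
\frac{T_+}{v_+}\le v\le v_+,\qquad T\ge T_+,\qquad e^\psi\ge\Pi\ge\frac1{v_+},\label{eq:ap1}\\
e^\psi\le\frac1{\underline v},\qquad w^2\le\frac2{\underline v},\qquad T\le T_-\Bigl(\frac{v_-}{\underline v}\Bigr)^{\gamma-1}.\label{eq:ap2}
\end{gather}
Moreover, for any $z_0\in\R$ and all $z\ge z_0$,
\begin{equation}\label{eq:ap3}
T(z)\ge T_0:=\min\Bigl\{T(z_0),\Bigl(\frac{e^{S(z_0)}}{v_+}\Bigr)^{\gamma-1}\Bigr\},\qquad v(z)\ge\min\Bigl\{v(z_0),\frac{T_0}{J}\Bigr\}.
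\end{equation}
\end{lemma}

\begin{proof}
The closure of the orbit is compact and invariant. Each smooth function attains its extrema on this set. At such a point its derivative along the flow vanishes, and its second derivative has the usual sign. Let $V=\sup v$.

At the extrema of $\psi$, the equation $\ell^2\psi''=e^\psi-1/v$ gives $1/V\le e^\psi\le1/\underline v$. At a minimum of $\Pi$ we have $w=0$ by \eqref{eq:Pi}, and so $\Pi=e^\psi$ there. Consequently
\begin{equation}\label{eq:Pilow}
\Pi\ge1/V\quad\text{on the whole orbit}.
\end{equation}
At the extrema of $T$ we have $g=0$, and so $T^{c_v}v=e^S$. By \eqref{eq:Srange},
\begin{equation}\label{eq:Tlow}
T_+(v_+/V)^{\gamma-1}\le T\le T_-(v_-/\underline v)^{\gamma-1}\quad\text{on the whole orbit}.
\end{equation}
Since $w^2=2(e^\psi-\Pi)$, we have proved \eqref{eq:ap2}.

At a maximum of $v$ we have $f=0$. Thus \eqref{eq:Pilow} and \eqref{eq:Tlow} imply
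\[
J\ge\Phi(V):=V+T_+v_+^{\gamma-1}V^{-\gamma}+\frac\beta V.
\]
The function $\Phi$ is strictly convex, $\Phi(v_+)=J$, and $\Phi'(v_+)=1-(\gamma T_++\beta)/v_+^2\ge0$. Hence $V\le v_+$, and therefore $T\ge T_+$ and $\Pi\ge1/v_+$. At a minimum of $v$, the equation $f=0$ now gives
\[
\underline v+\frac{T_+}{\underline v}\le J-\frac\beta{v_+}=v_++\frac{T_+}{v_+}.
\]
As $T_+<v_+^2$, this forces $\underline v\ge T_+/v_+$, and \eqref{eq:ap1} follows.

Finally, the minimum of $T$ on $[z_0,+\infty]$ is attained either at $z_0$ or where $g=0$. In the second case $T^{c_v}v_+\ge e^S\ge e^{S(z_0)}$. Likewise, the minimum of $v$ is attained either at $z_0$ or where $f=0$, and then $T/v\le J$. This proves \eqref{eq:ap3}.
\end{proof}

\subsection{Construction of the heteroclinic}\label{sec:hetero}

\begin{proposition}\label{prop:warm}
Let $E_b<E<E_s$. Then $\cK(E)$ is a compact isolated invariant set whose Conley index is trivial, both for the flow and for the reversed flow. It contains an orbit from $Y_+(E)$ to $Y_-(E)$.
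\end{proposition}

\begin{proof}
For $h\in[E,E_s]$, the equilibria $Y_\pm(h)$ stay in a compact subset of $\Omega$. By Lemma~\ref{lem:apriori}, there is a compact box $N\subset\Omega$ whose interior contains $\cK(h)$ for all $h\in[E,E_s+1]$. The largest invariant subset of $N$ is then $\cK(h)$, so $N$ is an isolating neighborhood for all these $h$. Since $\cK(E_s+1)$ is empty, properties (C1) and (C2) of Appendix~\ref{app:conley} show that the index of $\cK(E)$ is trivial in either direction of time.

If there were no connecting orbit, we would have $\cK(E)=\{Y_+,Y_-\}$. By Lemma~\ref{lem:spectrum} and (C2), its index would be $\mathbb S^3\vee\mathbb S^2$, which is not trivial.
\end{proof}

For a cold upstream state, $Y_+$ lies on $\partial\Omega$ and the lower bounds for $v$ and $T$ in \eqref{eq:ap1} degenerate. We use \eqref{eq:ap3} instead.

\begin{proposition}\label{prop:cold}
For $E=E_b$ there is an orbit in $\Omega$ from $Y_+(E_b)$ to $Y_-(E_b)$.
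\end{proposition}

\begin{proof}
Write $Y_\pm=Y_\pm(E_b)$. Since $Y_+$ is hyperbolic, there is a closed ball $\mathcal B\subset\{v>0\}$ centered at $Y_+$ such that every backward orbit staying in $\mathcal B$ tends to $Y_+$. In particular $\mathcal B$ contains no other equilibrium.

Take $E_j\downarrow E_b$ and connections $Y_j$ from Proposition~\ref{prop:warm}. For large $j$, translate them so that $Y_j(z)\in\mathcal B$ for $z\le0$ and $Y_j(0)\in\partial\mathcal B$. Along a subsequence $Y_j(0)$ converges. Let $Y$ be the maximal solution for $E=E_b$ with the limit as initial value. By continuous dependence, $Y$ stays in $\mathcal B$ on $(-\infty,0]$, and $T\ge0$ on its whole interval of existence. Hence $Y(-\infty)=Y_+$.

By \eqref{eq:fgprime},
\[
-kT''+c_vT'+\frac{v'}{v}T=(v')^2\ge0.
\]
The strong maximum principle gives $T>0$ or $T\equiv0$. In the second case $v'\equiv0$, so $f\equiv g\equiv0$. As in Lemma~\ref{lem:entropy}, $Y$ would then be an equilibrium on $\partial\mathcal B$, which is impossible. Thus $T>0$.

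It follows that $T_j(0)\ge c>0$ and $S(Y_j(0))\ge-C$ for large $j$. By \eqref{eq:ap3}, $T_j$ and $v_j$ have uniform positive lower bounds on $[0,\infty)$. So $v_j$ is uniformly bounded below on $\R$, and \eqref{eq:ap1}, \eqref{eq:ap2} bound all components of $Y_j$. Therefore $Y$ is global, and its forward orbit has compact closure in $\Omega$. By Lemma~\ref{lem:entropy} it converges to the only equilibrium in $\Omega$, which is $Y_-$.
\end{proof}

\subsection{Finiteness of the set of profiles}\label{sec:finite}

\begin{proposition}\label{prop:finite}
For $E_b<E<E_s$, the set $\cK=\cK(E)$ consists of finitely many orbits.
\end{proposition}

\begin{proof}
Let $\varphi_z$ denote the flow. Since $\sF$ is analytic, so are the local stable and unstable manifolds of $Y_\pm$. In the two-dimensional local stable manifold of $Y_-$, take a small level curve $\Gamma$ of a quadratic Lyapunov function. It is an analytic circle that meets each nonconstant orbit of $W^s(Y_-)$ exactly once. The connections correspond to the points of the compact set $\Gamma\cap\cK$.

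\step{1. The set $\Gamma\cap\cK$ is finite or equal to $\Gamma$.}
The sets $\cK\cap\{S\le S_++\varepsilon\}$ are backward invariant and shrink to $\{Y_+\}$ as $\varepsilon\to0$. For small $\varepsilon$ they therefore lie in the local unstable manifold of $Y_+$, which is the zero set of an analytic function $h$. Given $x_0\in\Gamma\cap\cK$, choose $t$ with $S(\varphi_{-t}x_0)<S_++\varepsilon$. A point $x\in\Gamma$ near $x_0$ then belongs to $\cK$ if and only if $h(\varphi_{-t}x)=0$. By analyticity, the set of accumulation points of $\Gamma\cap\cK$ is open and closed in $\Gamma$. This proves the claim.

\step{2. The case $\Gamma\subset\cK$ does not occur.}
Suppose that $\Gamma\subset\cK$. By Dini's theorem, $S(\varphi_{-t}x)\to S_+$ uniformly for $x\in\Gamma$ as $t\to\infty$. Hence $\varphi_{-t}x\to Y_+$ uniformly. The parametrization of $W^s(Y_-)$ by $\R^2$ thus extends to a continuous bijection $\mathbb S^2\to\cK$ that sends $\infty$ to $Y_+$.

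We now work with the reversed flow, along which $S$ decreases. Let $(N_1,N_0)$ be an index pair for $\cK$ contained in $N$. The space $N_1/N_0$ is contractible by Proposition~\ref{prop:warm}. Fix $c\in(S_+,S_-)$ and set $N_0'=N_0\cup(N_1\cap\{S\le c\})$. Then $(N_1,N_0')$ is an index pair for $\{Y_-\}$. A second one is $(Q_1,Q_0)=(\mathbb D^2\times\mathbb D^2,\partial\mathbb D^2\times\mathbb D^2)$ in Hartman--Grobman coordinates, where the first factor corresponds to the local stable manifold of the original flow. Using the map in (C3) and the projection onto the first factor, we form the composition
\[
\mathbb S^2\to\cK\to N_1/N_0\to N_1/N_0'\to Q_1/Q_0\to\mathbb D^2/\partial\mathbb D^2\cong\mathbb S^2.
\]
If $x\in\cK$ is sent to the center of $\mathbb D^2$, then $\varphi_{-t}x\to Y_-$ as $t\to\infty$, and so $x=Y_-$. Near this single preimage the composition is a local homeomorphism. Its degree is therefore $\pm1$. This is impossible, because it factors through a contractible space.
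\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Let $J$ and $E$ be given by \eqref{eq:JE}. If $M>1$, the right state is supersonic. By Lemma~\ref{lem:equil}, we then have $E_b\le E<E_s$, the right state is $Y_+(E)$, and $Y_-(E)$ is the only left state satisfying \eqref{eq:RH} and \eqref{eq:Lax}. Propositions~\ref{prop:warm} and~\ref{prop:cold} provide a profile.

Conversely, a profile joins two distinct equilibria with $T\ge0$, so \eqref{eq:RH} holds. If \eqref{eq:Lax} failed, the orbit would run from $Y_-(E)$ to $Y_+(E)$. When $T_+(E)>0$, this contradicts \eqref{eq:Sjump} and \eqref{eq:Sprime}. When $T_+(E)=0$, consider
\[
Q:=\frac{kT'}{T}=c_v\log T+\log v-S.
\]
This function tends to $-\infty$ as $z\to+\infty$, because $S$ increases. By \eqref{eq:Sprime} it satisfies $kQ'\le c_vQ-Q^2+C$. It must then blow up at a finite $z$, a contradiction.

Exponential convergence follows from Lemma~\ref{lem:spectrum} and \eqref{eq:ODE}. For $\theta_+>0$, finiteness is Proposition~\ref{prop:finite}. The bounds \eqref{eq:bounds} are \eqref{eq:ap1} and \eqref{eq:ap2} with $v_+=1$, written in the original variables.\qed

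\begin{remark}
For $\theta_+>0$, existence and \eqref{eq:bounds} also hold when $\mu$ and $\kappa$ are smooth positive functions of $(\rho,\theta)\in(0,\infty)^2$, for instance multiples of $\theta^{5/2}$. Indeed, the first two equations of \eqref{eq:ODE} become $av'=f$ and $bT'=g$ with smooth positive $a,b$, and $S'=f^2/(aT)+g^2/(bT^2)$. The linearization at an equilibrium has the form \eqref{eq:eigen} after rescaling $z$. The proofs of Lemma~\ref{lem:apriori} and Proposition~\ref{prop:warm} are unchanged.
\end{remark}

\section{Uniqueness and dependence on the Debye length}\label{sec:unique}

After an estimate that is uniform in $\ell$, we treat the three cases of Theorem~\ref{thm:unique} in turn. Throughout the section $\gamma,k,\Theta$ are fixed, $\Theta^{-1}\le\theta_+\le\Theta$, and $J,E$ are given by \eqref{eq:JE}. Thus $v_+=1$ and $\beta^{-1}=M^2(\gamma\theta_++1)$. By \eqref{eq:ap1}, every profile has $v\le1$ and $\psi\ge0$. We write $U=(v,T)$, and a hat denotes the difference of two solutions.

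\subsection{Estimates uniform in the Debye length}

\begin{lemma}\label{lem:uniform}
Let $1<M\le\bar M$. All profiles lie in a fixed compact subset of $\Omega$ and satisfy
\[
|f'|+|g'|\le C,\qquad|w|\le C\ell,\qquad|e^\psi-v^{-1}|\le C\ell^2.
\]
The compact set and $C$ depend on $\bar M$ but not on $\ell$.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:apriori}, and it bounds $v'$ and $T'$. The function $W=\psi'$ and its derivative vanish at $\pm\infty$ and solve
\begin{equation}\label{eq:W}
-\ell^2W''+e^\psi W=(v^{-1})',\qquad-\ell^2W'''+e^\psi W'=(v^{-1})''-e^\psi W^2.
\end{equation}
The maximum principle for the first equation gives $|W|\le C$. Then \eqref{eq:fgprime} bounds $f'=v''$ and $g'$, and the second equation gives $|W'|\le C$. It remains to recall that $w=\ell W$ and $e^\psi-v^{-1}=\ell^2W'$.
\end{proof}

\subsection{Weak shocks}
We first show that all profiles of a weak shock are small. We then match the leading terms of two profiles upstream and use a weighted estimate, an idea familiar from the work of Diekmann and Kaper \cite{DK} on convolution equations.

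\begin{proposition}\label{prop:weak}
There is $M_0>1$ such that the profile is unique up to translation for $1<M\le M_0$ and all $\ell>0$.
\end{proposition}

\begin{proof}
Take a sequence of parameters with $M_j\to1$ and $\ell_j>0$ arbitrary. Passing to a subsequence, we may assume that $(\beta_j,T_{+,j})\to(\beta,T_*)$, where $\beta,T_*>0$ and $\gamma T_*+\beta=1$. It suffices to prove uniqueness for large $j$. The point $Y_*=(1,T_*,0,0)$ is sonic, so it is the only equilibrium of the limit system in $\Omega$. Hence $Y_{\pm,j}\to Y_*$.

\step{1. Any profiles $Y_j$ converge to $Y_*$ uniformly on $\R$.}
By \eqref{eq:Sprime},
\[
\int_\R(f^2+g^2)\dd z\le C(S_{-,j}-S_{+,j})\to0.
\]
Since $f'$ and $g'$ are bounded by Lemma~\ref{lem:uniform}, $f$ and $g$ tend to zero uniformly along $Y_j$. Suppose the claim fails. Then for every small $r>0$, infinitely many of the orbits cross the sphere $|Y-Y_*|=r$. In the limit we find a point on that sphere with
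\[
f=g=0,\qquad S=S(Y_*),\qquad v\le1.
\]
By \eqref{eq:fg} and \eqref{eq:enthalpy}, at such a point
\[
T=T_*v^{1-\gamma},\qquad\beta\psi=E-c_pT-\tfrac12v^2,\qquad\beta\Pi=J-v-T/v.
\]
Regard these formulas as defining $T,\psi,\Pi$ as functions of $v$. Then $\beta\psi_v=\gamma T/v-v$ and $\Pi_v=\psi_v/v$. At $v=1$ we have $\psi=0$, $\Pi=1$ and $\psi_v=-1$. For $v<1$,
\[
(\psi+\log v)_v=\frac{\gamma T+\beta-v^2}{\beta v}>0,
\]
and hence $e^\psi<1/v$. Therefore $(e^\psi-\Pi)_v=(e^\psi-1/v)\psi_v>0$ for $v<1$ close to $1$, so $e^\psi-\Pi<0$ for those $v$. But $e^\psi-\Pi=w^2/2\ge0$ at our point. For small $r$ we must thus have $v=1$ and $Y=Y_*$, a contradiction.

\step{2. A uniform resolvent bound.}
Let $A_*=D\sF(Y_*)$ for the limit parameters, and let $r_1<c_v/k<r_2$ be the corresponding roots of $P_0$. Since $P_0(0)=c_v\beta>0$, we have $\eta:=r_1/2>0$. We claim that
\begin{equation}\label{eq:resolvent}
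\sup\bigl\{|(\Lambda B-A_*)^{-1}|:\ \ell>0,\ \operatorname{Re}\Lambda=\eta\bigr\}<\infty.
\end{equation}
The $(v,T)$ block of $\Lambda B-A_*$ does not depend on $\ell$ and has a bounded inverse on this line. The off-diagonal blocks are constant. With $\omega=\ell\Lambda$, the Schur complement is
\[
\begin{pmatrix}\omega&-1\\R(\Lambda)-1&\omega\end{pmatrix},\qquad
R(\Lambda)=\frac{\beta}{d(\Lambda)}=\frac{c_1}{r_1-\Lambda}+\frac{c_2}{r_2-\Lambda}.
\]
Here $c_1,c_2>0$ because $r_1<c_v/k<r_2$, and $R(0)=1$ because $Y_*$ is sonic. It is enough to prove $|\Delta|\ge c(1+|\omega|^2)$ for the determinant $\Delta=\omega^2+R(\Lambda)-1$. For all $\ell\ge0$,
\begin{equation}\label{eq:positive}
\operatorname{Re}\frac\Delta\Lambda=\ell^2\eta+\sum_{i=1}^2\frac{c_i}{r_i}\operatorname{Re}\frac1{r_i-\Lambda}>0.
\end{equation}
Suppose that $|\Delta|/(1+|\omega|^2)\to0$ along a sequence. Since $R$ is bounded, $\omega$ and $\ell$ are bounded and $\Delta\to0$. By \eqref{eq:positive}, this forces $|\Lambda|\to\infty$. Then $R\to0$ and $\operatorname{Re}\omega=\ell\eta\to0$, so $\limsup\operatorname{Re}\Delta\le-1$. This contradiction proves \eqref{eq:resolvent}.

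\step{3. Conclusion.}
Fix a large $j$. Let $\hat Y$ be the difference of two solutions, each of which is a profile or the constant $Y_+$. It solves a linear system whose matrix converges exponentially, as $z\to-\infty$, to the linearization at $Y_+$. By \eqref{eq:d}, we may choose the eigenvector $e_1$ of $\Lambda_1$ with $v$-component $-1$. By \eqref{eq:order} and (L1) of Appendix~\ref{app:ode},
\[
e^{-\Lambda_1z}\hat Y(z)\to\alpha e_1\quad(z\to-\infty)
\]
for some $\alpha\in\R$, and $\hat Y=O(e^{\Lambda_2z})$ if $\alpha=0$.

We claim that $\alpha=0$ implies $\hat Y\equiv0$. By \eqref{eq:order} we have $\Lambda_2>\eta$ for large $j$, so $Z=e^{-\eta z}\hat Y$ belongs to $H^1(\R)$. By Step 1,
\[
|B(Z'+\eta Z)-A_*Z|\le\varepsilon_j|Z|,\qquad\varepsilon_j\to0.
\]
Plancherel's theorem and \eqref{eq:resolvent} give $\|Z\|_2\le C\varepsilon_j\|Z\|_2$, and the claim follows.

Apply this first to $\hat Y=Y-Y_+$, where $Y$ is a profile. Its coefficient $\alpha$ is nonzero, and it is positive because $v\le1$. Two profiles can therefore be translated so that their coefficients agree. Their difference then has $\alpha=0$, and they coincide.
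\end{proof}

\subsection{Strong shocks}
As $M\to\infty$ we have $\beta\to0$ and $T_+\to0$. By \eqref{eq:fg} and \eqref{eq:JE}, every profile satisfies
\begin{equation}\label{eq:Ginf}
U'=G_\infty(U)+O\bigl(\beta(1+\Pi+\psi)\bigr),\qquad
G_\infty(U)=\Bigl(v+\frac Tv-1,\ \frac{c_vT-\frac12(1-v)^2}{k}\Bigr).
\end{equation}
The field $G_\infty$ has two zeros. The first, $U_0=(1,0)$, is a source with eigenvalues $1$ and $c_v/k$. The second is $U_1=(v_1,v_1(1-v_1))$ with $v_1=(\gamma-1)/(\gamma+1)$, and $\det DG_\infty(U_1)<0$. The off-diagonal entries of $DG_\infty$ are $1/v$ and $(1-v)/k$, so Lemma~\ref{lem:planar} applies on $\{0<v\le1\}$. The difficulty is that \eqref{eq:ap1} and \eqref{eq:ap2} give only $\beta\Pi\le\Theta$.

\begin{proposition}\label{prop:strong}
There is $M_1>M_0$ such that the profile is unique up to translation for $M\ge M_1$ and all $\ell>0$.
\end{proposition}

\begin{proof}
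Take $M_j\to\infty$, arbitrary $\ell_j>0$, and profiles $Y_j$. We pass to subsequences without further mention. The functions $H_j-E_j$ converge locally uniformly to $c_pv(1-v)+(v^2-1)/2$, which changes sign at $v_1$. Hence $U_{-,j}\to U_1$.

\step{1. Uniform bounds.}
Let $\mathcal B\subset\{v\ge1/2\}$ be a closed disk centered at $U_0$. We take it so small that backward orbits of $G_\infty$ staying in $\mathcal B$ tend to $U_0$, and that $U_0$ is the only complete orbit in $\mathcal B$. Translate the profiles so that $U_j(z)\in\mathcal B$ for $z\le0$ and $U_j(0)\in\partial\mathcal B$. Lemma~\ref{lem:apriori} gives
\[
0\le\psi_j\le\log(1/T_{+,j})\le\log(\Theta/\beta_j).
\]
We claim that $\Pi_j\le2+2\psi_j$ for $z\le0$. This is clear where $e^{\psi_j}\le2$. On a component of $\{z\le0:e^{\psi_j}>2\}$, the function $\psi_j$ is convex by the Poisson equation. The left endpoint of the component is finite and $\psi_j'\ge0$ there. So $\psi_j'\ge0$ on the component, and $\Pi_j'\le2\psi_j'$ by \eqref{eq:Pi}. Integration proves the claim.

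The error in \eqref{eq:Ginf} thus tends to zero uniformly on $(-\infty,0]$. On this half-line $U_j$ converges locally to a solution $U$ of $U'=G_\infty(U)$ with $T\ge0$ and $U(0)\in\partial\mathcal B$. If $T\equiv0$, the second equation gives $v\equiv1$, which is impossible. Hence $T(z_0)>0$ for some $z_0\le0$. Consequently $T_j(z_0)\ge c>0$ and $S(Y_j(z_0))\ge-C$.

By \eqref{eq:ap3}, $T_j$ and $v_j$ have uniform positive lower bounds on $[z_0,\infty)$. So $v_j\ge c$ on $\R$, and $Y_j$ is uniformly bounded by \eqref{eq:ap2}. The error in \eqref{eq:Ginf} is therefore $O(\beta_j)$ on $\R$, and $U_j\to U$ locally uniformly on $\R$.

\step{2. Uniform convergence.}
We have $U(-\infty)=U_0$. Let $S_\infty(U)$ be the function $S$ for $\beta=0$, $J=1$, $E=1/2$. By \eqref{eq:Sprime}, it increases strictly along nonconstant orbits of $G_\infty$ in $\{T>0\}$. Hence $U(+\infty)=U_1$.

If $z_j\to-\infty$, every local limit of $U_j(z_j+\cdot)$ is a complete orbit in $\mathcal B$, so it equals $U_0$. If $z_j\to+\infty$, then for fixed $z,t$ and large $j$,
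\[
S(Y_j(z))\le S(Y_j(z_j+t))\le S_{-,j}.
\]
Let $j\to\infty$ and then $z\to\infty$. We see that $S_\infty$ is constant along every local limit of $U_j(z_j+\cdot)$, so this limit equals $U_1$. Thus $U_j\to U$ uniformly on $\R$.

By Lemma~\ref{lem:planar}(b), $U$ is unique up to translation and $v'<0$. After bounded translations we may assume that $v_j(0)=v(0)=(1+v_1)/2$. This determines $U$.

\step{3. Conclusion.}
Suppose that for each $j$ there are two profiles that are not translates of each other, and normalize both as in Step 2. Their difference satisfies $\hat v(0)=0$ and
\[
-\ell_j^2\hat\psi''+a\hat\psi=O(|\hat v|),\qquad1\le a(z)\le C.
\]
The maximum principle gives $\|\hat\psi\|_\infty\le C\|\hat v\|_\infty$, and the equation then gives the same bound for $\ell_j^2\hat\psi''$. By interpolation,
\[
\|\hat w\|_\infty\le2\|\hat\psi\|_\infty^{1/2}\|\ell_j^2\hat\psi''\|_\infty^{1/2}\le C\|\hat v\|_\infty.
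\]
Subtracting the equations for $U$ and using Step 2, we obtain
\[
\|\hat U'-DG_\infty(U)\hat U\|_\infty\le o(1)\|\hat U\|_\infty+C\beta_j\|\hat Y\|_\infty=o(1)\|\hat U\|_\infty.
\]
By \eqref{eq:fredholm}, $\hat U=0$ for large $j$. Then $\hat Y=0$, a contradiction.
\end{proof}

\subsection{Small Debye length}
Set $\chi=\psi+\log v$ and $\xi=(\chi,w)$. Then \eqref{eq:ODE} becomes
\begin{equation}\label{eq:slowfast}
U'=G(U,\xi):=(f,g/k),\qquad\ell\chi'=w+\frac{\ell f}{v},\qquad\ell w'=\frac{e^\chi-1}{v}.
\end{equation}
The profile system for $\la=0$ is $U'=G_0(U):=G(U,0)$, and
\begin{equation}\label{eq:DG0}
DG_0(U)=\begin{pmatrix}1-(T+\beta)/v^2&1/v\\\cT(v)/(kv)&c_v/k\end{pmatrix}.
\end{equation}
At an equilibrium its determinant is $c_v(v^2-\gamma T-\beta)/(kv^2)$ and its eigenvalues are real. So $U_+$ is hyperbolic and $U_-$ is a saddle. The estimate \eqref{eq:graph} below plays the role of Fenichel's slow manifold \cite{Fenichel}.

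\begin{proposition}\label{prop:small}
Let $1<\underline M\le\bar M$. There is $\ell_0>0$ such that, for $\underline M\le M\le\bar M$ and $\ell\le\ell_0$, the profile is unique up to translation and satisfies $v'<0$, $T'>0$ and $\psi'>0$.
\end{proposition}

\begin{proof}
Consider two profiles that are distinct as functions of $z$. They may be translates of each other.

\step{1. A pointwise estimate.}
We claim that, for small $\ell$,
\begin{equation}\label{eq:graph}
|\hat\xi(z_0)|\le C\sqrt\ell\,|\hat U(z_0)|\quad\text{for all }z_0\in\R.
\end{equation}
By \eqref{eq:slowfast} and Lemma~\ref{lem:uniform},
\[
|\hat U'|\le C(|\hat U|+|\hat\xi|),\qquad\ell\hat\chi'=\hat w+h_1,\qquad\ell\hat w'=a\hat\chi+h_2,
\]
where $c\le a(z)\le C$ and $|h_1|+|h_2|\le C\ell(|\hat U|+|\hat\xi|)$. For small $\ell$ it follows that
\begin{equation}\label{eq:cone}
\ell(\hat\chi\hat w)'\ge c|\hat\xi|^2-C\ell^2|\hat U|^2.
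\end{equation}
Let $\varpi=e^{-L|z-z_0|}$, $I_U=\int\varpi|\hat U|^2$ and $I_\xi=\int\varpi|\hat\xi|^2$. Multiply \eqref{eq:cone} by $\varpi$ and integrate by parts. If $\ell L$ is small, this gives $I_\xi\le C\ell^2I_U$. Next, any function $F$ with $F$ and $F'$ bounded satisfies
\begin{equation}\label{eq:weight}
L\int_\R\varpi F\dd z=2F(z_0)+\int_\R\operatorname{sgn}(z-z_0)\,\varpi F'\dd z.
\end{equation}
For $F=|\hat U|^2$ we get $LI_U\le2|\hat U(z_0)|^2+C(I_U+I_\xi)$, with $C$ independent of $L$. We fix $L$ large and then take $\ell$ small, so that $I_U\le C|\hat U(z_0)|^2$. Finally, take $F=|\hat\xi|^2$ in \eqref{eq:weight} and use $|\hat\xi'|\le C(|\hat\xi|/\ell+|\hat U|)$. This yields
\[
|\hat\xi(z_0)|^2\le C(\ell^{-1}I_\xi+\ell I_U)\le C\ell|\hat U(z_0)|^2,
\]
which is \eqref{eq:graph}.

\step{2. Reduction to a cooperative system.}
By \eqref{eq:graph} and uniqueness for \eqref{eq:ODE}, $\hat U$ never vanishes. Moreover $\hat U'=A(z)\hat U$ with a continuous matrix $A$, which differs by $O(\sqrt\ell)$ from the average of $DG_0$ over the segment joining the two values of $U$.

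At a minimum of $v$ along a profile, $f=0$ and Lemma~\ref{lem:uniform} give $\cT(\underline v)=T+O(\ell^2)\ge T_+/2$. Since $\cT$ is concave and $\cT(1)=T_+$, we have $\cT\ge T_+/2$ on $[\underline v,1]$. By \eqref{eq:DG0}, the off-diagonal entries of $A$ are positive for small $\ell$. Also $\limsup_{z\to+\infty}|A-DG_0(U_-)|\le C\sqrt\ell$. The matrices $DG_0(U_-)$ range over a compact set of matrices with positive off-diagonal entries and negative determinant. Lemma~\ref{lem:planar}(a) therefore gives
\begin{equation}\label{eq:unordered}
\hat v\,\hat T<0\quad\text{on }\R.
\end{equation}

\step{3. Conclusion.}
Any two profiles can be translated so that $v(0)=(1+v_-)/2$. By \eqref{eq:unordered} they then coincide. Applying \eqref{eq:unordered} to two translates of one profile shows that $v$ and $T$ are injective. Hence $v'\le0$ and $T'\ge0$. The strong maximum principle in \eqref{eq:W} gives $\psi'>0$. At a zero of $v'$ we would have $v''=0$, whereas \eqref{eq:fgprime} gives $v''>0$. So $v'<0$. At a zero of $T'$ we would have $T''=0$, whereas \eqref{eq:fgprime} gives $T''<0$. So $T'>0$.
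\end{proof}

\subsection{Proofs of Theorems \ref{thm:unique} and \ref{thm:debye}}
Cases (i) and (ii) of Theorem~\ref{thm:unique} are Propositions~\ref{prop:weak} and~\ref{prop:strong}. Case (iii) follows from these two cases and Proposition~\ref{prop:small} with $[\underline M,\bar M]=[M_0,M_1]$.

\begin{proof}[Proof of Theorem~\ref{thm:debye}]
(i) The signs follow from Proposition~\ref{prop:small} and \eqref{eq:scaling}. Normalize the profile by $v(0)=(1+v_-)/2$. Lemma~\ref{lem:uniform} gives
\[
U'=G_0(U)+O(\ell^2),\qquad\psi=-\log v+O(\ell^2).
\]
As $\ell\to0$, every local limit $U^0$ of $U$ is a bounded, monotone and nonconstant orbit of $G_0$. It therefore joins $U_+$ to $U_-$. It is unique by Lemma~\ref{lem:planar}(b), applied on $\{v_-\le v\le1\}$. Since all these functions are monotone with the same limits, $U\to U^0$ uniformly. The difference $Z=U-U^0$ satisfies $Z_1(0)=0$ and
\[
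|Z'-DG_0(U^0)Z|\le C(\ell^2+|Z|^2).
\]
Hence \eqref{eq:fredholm} gives $\|Z\|_\infty\le C\ell^2$, which proves (i).

(ii) Suppose that $-t<0$ is an eigenvalue at $Y_-$, and put $\tau=mt/\mu$. Then $q_-^2d(-t)=\Xi(\tau)$, and \eqref{eq:P} gives
\[
\Xi(\tau)\ne0,\qquad\la^2\tau^2=\rho_-\Bigl(1-\frac1{\Xi(\tau)}\Bigr).
\]
For $\la>\lambda_*$ this is possible only if $\Xi(\tau)<0$. In particular, if $\Xi(0)=q_-^2-\gamma\theta_-\ge0$, the two stable eigenvalues are not real.

Let $A_-$ be the linearization at $Y_-$. By (L2), applied on the stable manifold,
\[
Y(z)-Y_-=e^{zA_-}Z_0+o\bigl(|e^{zA_-}Z_0|\bigr)\quad(z\to+\infty)
\]
for some $Z_0\ne0$ in the stable subspace. If the stable eigenvalues are not real, then $v-v_-$ changes sign infinitely often, since the eigenvectors have $\hat v\ne0$ by \eqref{eq:d}.

If they are real, the direction of $Y-Y_-$ converges to an eigenvector. As $d(-t)<0$, this eigenvector has $\hat v\hat\psi>0$ by \eqref{eq:d}. If $v\ge v_-$ held on $\R$, then \eqref{eq:ap2} would give $\psi\le-\log v_-$, and so $\hat v\hat\psi\le0$. Thus $\inf v<v_-$ in both cases, that is, $\sup\rho>\rho_-$.
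\end{proof}

We close with two questions that are not settled here.

\begin{remark}
For $M_0<M<M_1$ and $\ell>\ell_0$ we prove finiteness but not uniqueness. For $\theta_+=0$ we prove neither.
\end{remark}

\begin{remark}
The stability theorems of \cite{DL,LY,BSX} concern weak shocks at a fixed Debye length. We do not claim stability for profiles of large amplitude or for oscillatory profiles.
\end{remark}

\appendix

\section{The Conley index}\label{app:conley}

The following facts are proved in \cite{Conley,Salamon}; see also \cite[Chapters 22 and 23]{Smoller}. Consider a flow $x\cdot t$ on $\R^n$. A compact set $N$ is an \emph{isolating neighborhood} if its largest invariant subset $K$ lies in its interior. An \emph{index pair} for $K$ consists of compact sets $N_0\subset N_1$ with three properties. The set $N_1\setminus N_0$ is a neighborhood of $K$ whose closure isolates $K$. The set $N_0$ is positively invariant relative to $N_1$. An orbit can leave $N_1$ only after meeting $N_0$.

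Index pairs exist inside any isolating neighborhood. The pointed homotopy type of $N_1/N_0$ depends only on $K$ and is called its \emph{index}. The index is \emph{trivial} if $N_1/N_0$ is contractible.
\begin{enumerate}
\item[(C1)] If $N$ is an isolating neighborhood for every member of a continuous family of flows parametrized by an interval, the index is independent of the parameter.
\item[(C2)] The empty set has trivial index. The index of a disjoint union of two isolated invariant sets is the wedge sum of their indices. A hyperbolic equilibrium with $p$ unstable directions has index $\mathbb S^p$.
\item[(C3)] Let $(N_1,N_0)$ and $(Q_1,Q_0)$ be index pairs for $K$, and let $t$ be large. Send $[x]$ to $[x\cdot3t]$ if $x\cdot[0,2t]\subset N_1\setminus N_0$ and $x\cdot[t,3t]\subset Q_1\setminus Q_0$, and to the base point otherwise. This defines a continuous map $N_1/N_0\to Q_1/Q_0$ \cite[Section 4]{Salamon}.
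\end{enumerate}
To obtain a flow on $\R^4$ from \eqref{eq:ODE}, we multiply the vector field by a cutoff that is compactly supported in $\Omega$ and equal to $1$ near $N$.

\section{Linear asymptotics and planar cooperative systems}\label{app:ode}

We use three classical results.
\begin{enumerate}
\item[(L1)] (Levinson; \cite[Chapter 3, Theorem 8.1]{CL}.) Let $A$ have distinct real eigenvalues $\Lambda_i$ with eigenvectors $e_i$, and let $\mathcal R$ be continuous and integrable on $(-\infty,0]$. Then $Z'=(A+\mathcal R(z))Z$ has a basis of solutions of the form $e^{\Lambda_iz}(e_i+o(1))$ as $z\to-\infty$.
\item[(L2)] (Hartman \cite{Hartman}.) Near an equilibrium whose eigenvalues all have negative real part, a smooth flow is $C^1$-conjugate to its linearization, by a map tangent to the identity.
\item[(L3)] (Palmer \cite[Lemma 4.2]{Palmer}, with the roughness of exponential dichotomies.) Let $A(z)$ be continuous with hyperbolic limits at $\pm\infty$. Then $\partial_z-A:C_b^1(\R)\to C_b(\R)$ is Fredholm. The space of solutions of $Z'=AZ$ that are bounded on $[0,\infty)$ has the dimension of the stable subspace of $A(+\infty)$.
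\end{enumerate}
The uniqueness assertion in the next lemma is essentially due to Gilbarg \cite{Gilbarg}. We include a proof that tolerates perturbations.

\begin{lemma}\label{lem:planar}
Let $A_\infty$ be a real $2\times2$ matrix with positive off-diagonal entries and negative determinant.
\begin{enumerate}
\item[(a)] There is $\varepsilon>0$, locally uniform in $A_\infty$, with the following property. Let $A(z)$ be continuous with nonnegative off-diagonal entries, and let $\limsup_{z\to+\infty}|A-A_\infty|\le\varepsilon$. Then every nonzero solution of $Z'=AZ$ with $Z(+\infty)=0$ satisfies $Z_1Z_2<0$ on $\R$.
\item[(b)] Let $G$ be a smooth planar field whose Jacobian has nonnegative off-diagonal entries on a convex set $\mathcal Q$. Let $U$ be an orbit in $\mathcal Q$ joining two distinct hyperbolic equilibria, with $DG(U(+\infty))=A_\infty$. Then both components of $U'$ are nowhere zero, and $U$ is the only orbit in $\mathcal Q$ with these limits, up to translation. Moreover,
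\begin{equation}\label{eq:fredholm}
\|Z\|_\infty\le C\|Z'-DG(U)Z\|_\infty\quad\text{for all }Z\in C_b^1(\R;\R^2)\text{ with }Z_1(0)=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $Z_1Z_2\ge0$ at some point. After a change of sign, $Z$ lies there in the closed positive quadrant, which is forward invariant. The matrix $A_\infty$ has an eigenvalue $\nu>0$ with a left eigenvector $p$ whose entries are positive. For small $\varepsilon$ and large $z$ we get $(p\cdot Z)'\ge\frac\nu2\,p\cdot Z>0$. This contradicts $Z(+\infty)=0$.

(b) Applying (a) to $U'$ gives the first assertion. Two connections can be translated so that their first components agree at $z=0$. By the mean value theorem on $\mathcal Q$, their difference solves a system as in (a), and so it vanishes. By (L3), the operator $\partial_z-DG(U)$ has closed range and its kernel is spanned by $U'$. The space $\{Z_1(0)=0\}$ is a closed complement of this kernel. The open mapping theorem now gives \eqref{eq:fredholm}.
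\end{proof}

\end{document}
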